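# Optimal Erasure Quantization At Finite Block Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest codebook for binary erasure quantization (BEQ) up to a factor $1+o(1)$, and hence the optimal description length up to $o(1)$ bits. The main result is a converse: if on average $\lambda$ codewords match the source, then no code succeeds with probability above $1-\exp(-\lambda)+o(1)$. Random codes are therefore optimal, and the usual counting bound is not tight. We also find the optimum among linear codes and show that it is worse. Nevertheless, a union of cosets of sparse graph codes attains the unrestricted optimum with a polynomial time encoder. The converse remains tight when the fraction of mismatched bits tends to zero. At a fixed positive distortion it gives an explicit bound that we do not show to be tight.

## 1 Introduction

Martinian and Yedidia [1] introduced the BEQ problem and showed that duals of low density parity check (LDPC) codes reach its rate-distortion function. Later work brought sparse generator matrices and polar codes to other sources [2, 3]. These results settle the rate in the limit of long blocks. For finite blocks, sharper analyses [4, 5] have recently located the optimal description length of regular discrete sources to within a bounded number of bits [6]. What remains is a basic question: can a carefully designed code cover the source more efficiently than a random one?

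The possible gain is easy to quantify. Suppose that $k$ source bits are unerased and the codebook has $2^k$ words. Counting allows every source to be matched, and over large alphabets Reed–Solomon codes do exactly that. A random binary code succeeds with probability $0.632$, and a random linear code with probability $0.610$. Counting cannot narrow this range because it ignores overlaps between quantization cells.

In Euclidean space, Hoehner and Kur [7] proved that random partial coverings of the sphere are asymptotically optimal among antipodal ones. Mulgund [8] compared general Gaussian maxima with independent ones to prove the weak simplex conjecture. These arguments use Gaussian structure that bits do not have. For erasures, Kim and Kumar [9] studied linear codes at finite length through the duality with the erasure channel. Alon [10] and Ellis, Ivan, and Leader [11] bounded the probability that columns of a binary matrix form a basis. We know of no earlier tight bound for arbitrary BEQ codebooks.

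Section 2 describes the model. Section 3 presents the converse, the optimum for linear codes, and an optimal sparse construction. Section 4 states what remains open, and the proofs are in Appendix A.

## 2 Quantization Model

Sequences carry an arrow, as in $\vec s$, and $\log$ is to base 2. A codebook $\mathcal C$ is a list of $M$ words in $\{0,1\}^n$. Repeated words are allowed and are counted separately.

### 2.1 Binary Erasure Quantization

A source $\vec s\in\{0,1,*\}^n$ consists of bits and erasures. An erasure may be reproduced as either bit at no cost. In the *$(n,k)$ source*, the unerased positions form a uniformly random set of size $k$ and carry independent fair bits. In the *memoryless source* of [1], each position is erased independently with probability $e\in(0,1)$. Conditioned on the number of unerased positions, this is an $(n,k)$ source.

Quantization *succeeds at radius $r$* if some codeword disagrees with $\vec s$ in at most $r$ unerased positions. For the $(n,k)$ source, let $P_r(\mathcal C)$ be the probability of success. The expected number of successful codewords is
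$$
\lambda=M\,2^{-k}\sum_{i=0}^{r}\binom ki .
$$
The counting bound is $P_r(\mathcal C)\le\min(1,\lambda)$. A codebook of independent uniform words has average success probability
$$
1-(1-\lambda/M)^M\ \ge\ 1-\exp(-\lambda). \tag{1}
$$

## 3 Codes For Erasure Quantization

### 3.1 No Code Beats A Random Code

Our main result, proved in Appendix A, is a converse to (1).

**Theorem 1.** *For every $\epsilon>0$ there is an $N$ with the following property. Let $k\ge N$, $n-k\ge N$, $0\le r\le k/3$, and $\rho=r/k$. Then every codebook satisfies*
$$
P_r(\mathcal C)\ \le\ \frac{1-\rho}{1-2\rho}\Bigl(1-\exp\bigl(-(1-\rho)\lambda\bigr)\Bigr)+\epsilon .
$$
*In particular, if $k$ and $n-k$ tend to infinity and $r/k\to0$, then the best success probability is $1-\exp(-\lambda)+o(1)$.*

The bound is also informative at fixed distortion. For $\lambda=1$ it is below $0.635+\epsilon$ when $\rho=0.01$ and below $0.673+\epsilon$ when $\rho=0.11$. Random codes give $0.632$ in both cases.

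To see why the theorem holds, take $r=0$. Reveal the unerased bits one at a time and follow the codewords that still match. To beat a random code, a design must make the survivors disagree with one another unusually often, so that one of them always matches the next bit. But a set of words with this property is unusually unlikely to have survived together so far. Hence sets of survivors agree at least as often as random words do. Over the binary alphabet, whenever they agree, they are all eliminated together with probability $1/2$.

The comparison with independent words is in the spirit of Slepian's inequality [12]. The exclusion of negatively correlated survivors resembles Talagrand's positivity principle [13], although here it must hold for sets of every size.

The hypotheses matter. If $n-k=1$, a parity check code always succeeds with $\lambda=1$. Over the ternary alphabet, a large random square matrix has corank 0 with probability $0.560$ and corank 1 with probability $0.420$. Ternary linear codes therefore succeed with probability about $0.70$ at $\lambda=1$, which beats (1).

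Theorem 1 determines the optimal code size for the memoryless source. Let $M^*$ be the smallest $M$ that achieves zero distortion with probability at least $1-\delta$. Let $z$ be the $(1-\delta)$-quantile of a standard Gaussian and let $\gamma$ be Euler's constant.

**Corollary 1.** *For fixed $e,\delta\in(0,1)$,*
$$
\log M^*=n(1-e)+z\sqrt{ne(1-e)}+\frac{(2e-1)(z^2-1)}{6}-\frac{\gamma}{\ln 2}+\omega(\log M^*)+o(1),
$$
*where $\omega$ is a fixed continuous function of period one with $|\omega|<2\cdot10^{-6}$.*

The converse also survives arbitrary additional constraints. Suppose that the source has a *soft part*, consisting of some positions with letters from any alphabet. Given the soft part, the other positions form an $(n',k)$ source. Call a codeword *acceptable* if it matches those $k$ bits and passes a test that depends only on the codeword and the soft part.

**Corollary 2.** *If $k,\,n'-k\ge N$ and the expected number of acceptable codewords is $\lambda$, then some codeword is acceptable with probability at most $1-\exp(-\lambda)+\epsilon$.*

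For example, let the soft letters be fair bits with a prescribed multiset of mismatch costs, and let the test be a budget on the total cost. Random codes again achieve (1). They are thus optimal at every budget, provided that a growing number of bits must be kept and a growing number are erased.

### 3.2 Linear Codes Are Suboptimal Quantizers

Let $G_T(a)$ be the probability that $T$ uniformly random affine equations in $a$ binary unknowns have a solution. Set $g(s)=\lim_{T\to\infty}G_T(T+s)$. The rank distribution of random matrices [14] gives
$$
g(s)=\sum_{d\ge\max(0,-s)}2^{-d}\,2^{-d(d+s)}\,\frac{\prod_{i>d}(1-2^{-i})}{\prod_{i=1}^{d+s}(1-2^{-i})}.
$$
A random linear code with $k+s$ generators has success probability $g(s)+o(1)$. The next theorem shows that no other linear code does better. It is the analogue for quantization of the basis counts in [10, 11].

**Theorem 2.** *Fix an integer $s$, and let $k$ and $n-k$ tend to infinity. Every coset $\mathcal C$ of a binary linear code of dimension $k+s$ satisfies $P_0(\mathcal C)\le g(s)+o(1)$. Moreover, $1-g(s)\ge\frac12\bigl(1-\exp(-2^{-s})\bigr)$ for $s\ge0$.*

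Table 1 compares the two optima. To reach a small failure probability $\delta$, the best code needs $\log\ln(1/\delta)$ bits beyond $k$. The best linear code needs $\log(1/\delta)-O(1)$.

*Table 1: Limiting failure probabilities with $2^{k+s}$ codewords.*

| $s$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| Counting bound | 0 | 0 | 0 | 0 |
| Best code | 0.368 | 0.135 | 0.018 | 0.0003 |
| Best linear code | 0.390 | 0.221 | 0.117 | 0.061 |

### 3.3 Unions Of Dual LDPC Codes

Theorem 2 applies to the dual of every LDPC code. The loss occurs because the matching words of a linear code come in whole affine subspaces. We can avoid this by using many small codes, each of which rarely succeeds.

Fix $\lambda>0$ and put
$$
\ell=\lfloor\log k\rfloor,\qquad m=k-\ell,\qquad B=\lfloor\lambda2^\ell\rfloor,\qquad p=\frac{5\ln k}{k}.
$$
Draw $m\times n$ matrices $\mathbf G_1,\dots,\mathbf G_B$ whose entries are independently 1 with probability $p$. Draw independent uniform offsets $\vec a_1,\dots,\vec a_B$. The codebook consists of the words $\vec a_b+\vec w\mathbf G_b$, so it has at most $\lambda2^k$ words. Given $b$, each reconstructed bit depends on at most $5\ln k$ message bits on average.

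*Table 2: An algorithm for quantizing with a union of cosets.*

> UNION-QUANTIZE$(\vec s)$
> 1. **for** $b=1,\dots,B$ **do**
> 2. Use Gaussian elimination to seek $\vec w$ with $\vec a_b+\vec w\mathbf G_b=\vec s$ on the unerased positions.
> 3. **if** a solution exists, **return** $(b,\vec w)$.
> 4. **end for**
> 5. **return** FAIL

**Theorem 3.** *As $k\to\infty$, UNION-QUANTIZE succeeds with probability at least $1-\exp(-\lambda)-o(1)$. Its eliminations take $O(k^4)$ bit operations. If also $n-k\to\infty$, then no codebook of the same size improves on it by more than $o(1)$.*

The probability here includes the choice of code, so some fixed choice performs at least as well.

## 4 Concluding Remarks

We have determined the finite length limit of binary erasure quantization and shown that sparse graph codes attain it, provided that linearity is given up. The converse rests on one fact: codewords that survive together cannot be negatively correlated.

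The results fall short of a complete answer for Hamming distortion. At fixed $\rho>0$, Theorem 1 leaves a gap to (1), and without erasures it says nothing. We conjecture that $1-\exp(-\lambda)+o(1)$ is the optimum for every fixed $\rho\in(0,1/2)$, with or without erasures. In addition, our proof gives no useful bound on $N$, and the optimal encoder uses elimination rather than message passing alone.

## Appendix A: Proofs

**Notation.** Put
$$
\theta=\frac{r}{k-r}\in[0,\tfrac12],\qquad \kappa=\frac{1+\theta}{2}=\frac1{2(1-\rho)},
$$
with the convention $0^0=1$. Reveal the unerased positions in random order, and let $\mathcal F_t$ record the first $t$ positions and their bits. Given $\mathcal F_t$, the next position is uniform among the $n-t$ unrevealed ones, and its bit is fair.

The *budget* $b_t(c)$ of a codeword $c$ is $r$ minus its number of mismatches so far. The word is *alive* if $b_t(c)\ge0$. For every $c$,
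$$
\Pr[b_t(c)=j]=p_t(j):=2^{-t}\binom t{r-j}.
$$
Taking ratios of binomial coefficients gives, for $r<t\le k$ and $j\ge0$,
$$
Mp_t(0)\le\lambda\kappa^{-(k-t)},\qquad p_t(j+1)\le\theta\beta_t\,p_t(j),\qquad \beta_t=\frac{k-r}{t-r}. \tag{2}
$$
If $k-t$ is bounded, then $\beta_t\to1$ as $k\to\infty$, uniformly in $r\le k/3$.

For a set $S$ of codewords, let $D_t(S)$ count its mismatches at step $t$, and define
$$
f_t(S)=\kappa^{-|S|}\,E\bigl[\theta^{D_{t+1}(S)}\mid\mathcal F_t\bigr].
$$
This would equal 1 if the words had independent fair bits at the next position. It is an average, over the unrevealed positions, of fixed numbers in $[0,2^{|S|}]$. Therefore
$$
|f_{t+1}(S)-f_t(S)|\le\frac{2^{|S|}}{n-k}\qquad(t\le k-2). \tag{3}
$$

**Lemma 1.** *Fix $\Lambda>0$, an integer $T\ge1$, and $\eta,\xi\in(0,1)$. Put $t_0=k-T$. Suppose that $\lambda\le\Lambda$, $r\le k/3$, and $k$ and $n-k$ are sufficiently large in terms of $\Lambda,T,\eta,\xi$. Then there is an event $\mathcal G\in\mathcal F_{t_0}$ with*
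$$
\Pr[\mathcal G^c]\le\xi+3\Lambda(0.98)^T
$$
*on which the following hold.*

*(a) Every word has budget at most $0.45T$ at time $t_0$.*

*(b) Every set $S$ of words alive at time $t_0$ has $f_t(S)\ge1-\eta$ for all $t_0\le t<k$.*

*Proof.* By (2), for large $k$ the expected number of words alive at $t_0$ is at most $3\Lambda2^T$. With $K=\lceil9\Lambda2^T/\xi\rceil$, more than $K$ words are alive with probability at most $\xi/3$.

The function $2\theta^{0.45}/(1+\theta)$ increases on $[0,1/2]$ and is less than $0.977$ there. So by (2), for large $k$, the expected number of words violating (a) is at most
$$
\frac{\lambda\kappa^{-T}(\theta\beta_{t_0})^{0.45T}}{1-\theta\beta_{t_0}}\le3\Lambda(0.98)^T .
$$

Let $L$ be a constant to be chosen, and put $t_1=t_0-L$. Take $n-k$ so large that $(L+T)2^K/(n-k)\le\eta/8$. Call $S$ *deficient* if $1\le|S|\le K$ and $f_{t_1}(S)\le1-3\eta/8$. This property is determined by $\mathcal F_{t_1}$. By (3), a deficient set has $f_t(S)\le1-\eta/4$ for $t_1\le t<t_0$, whichever positions are revealed. Conditioning step by step gives
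$$
E\Bigl[\theta^{\sum_{t=t_1+1}^{t_0}D_t(S)}\Bigm|\mathcal F_{t_1}\Bigr]\le(1-\eta/4)^L\kappa^{|S|L}.
$$
If all words of $S$ are alive at $t_0$, then the sum in the exponent is at most $\sum_{c\in S}b_{t_1}(c)$. Thus, for a deficient set of words alive at $t_1$, Markov's inequality gives
$$
\Pr[\text{all of }S\text{ alive at }t_0\mid\mathcal F_{t_1}]\le(1-\eta/4)^L\prod_{c\in S}\kappa^L\theta^{-b_{t_1}(c)}. \tag{4}
$$
When $\theta=0$, every live word has budget zero, so (4) remains valid.

A word that is alive at $t_0$ and satisfies (a) has budget between $0$ and $T+L$ at $t_1$. Define
$$
W=\kappa^L\sum_{c:\ 0\le b_{t_1}(c)\le T+L}\theta^{-b_{t_1}(c)} .
$$
For large $k$ we have $\beta_{t_1}^{T+L}\le2$, so (2) gives $E[W]\le2\Lambda2^T(T+L+1)$. Hence, except with probability $\xi/3$,
$$
W\le W_0:=6\Lambda2^T(T+L+1)/\xi .
$$
Suppose $W\le W_0$, and sum (4) over deficient sets of words counted in $W$. The conditional probability that one of these sets is alive at $t_0$ is at most
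$$
(1-\eta/4)^L\sum_{i=1}^KW_0^{\,i}.
$$
Since $K$ does not depend on $L$, the sum is a polynomial in $L$. Choose $L$ so that the displayed expression is at most $\xi/3$.

Let $\mathcal G$ be the event that (a) holds, at most $K$ words are alive at $t_0$, and no set of these words is deficient. The estimates above give the stated bound on $\Pr[\mathcal G^c]$. On $\mathcal G$, inequality (3) gives $f_t(S)\ge1-\eta/2$ for $t_0\le t<k$, which proves (b). ∎

**Proof of Theorem 1.** Define $\psi_0(j)=1$ for $j<0$ and $\psi_0(j)=\theta^{j+1}$ for $j\ge0$. Let
$$
\psi_{i+1}(j)=\tfrac12\bigl(\psi_i(j)+\psi_i(j-1)\bigr).
$$
By induction, $\psi_i(j)=1$ for $j<0$, and for all $j$,
$$
\theta\,\psi_i(j-1)\le\psi_i(j)\le\psi_i(j-1). \tag{5}
$$
Put $\Phi_t=\prod_{c}\psi_{k-t}(b_t(c))$. We will prove that
$$
E[\Phi_k]\ge\exp(-(1-\rho)\lambda)-\epsilon/2. \tag{6}
$$
This suffices. Indeed, $\Phi_k=1$ when quantization fails and $\Phi_k\le\theta$ when it succeeds. Hence $E[\Phi_k]\le1-(1-\theta)P_r(\mathcal C)$, and $1/(1-\theta)=(1-\rho)/(1-2\rho)\le2$.

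Choose $\Lambda$ with $\exp(-2\Lambda/3)\le\epsilon/2$. For $\lambda>\Lambda$, inequality (6) is trivial. So assume $\lambda\le\Lambda$ and apply Lemma 1.

*The last $T$ steps.* Work on $\mathcal G$, and fix $t_0\le t<k$. Words that are no longer alive contribute the factor 1. For each word $c$ alive at time $t$, let $A_c=\psi_{k-t-1}(b_t(c)-1)$. By (5), there is an $\alpha_c\in[0,1]$ with
$$
\psi_{k-t-1}(b_t(c))=A_c(1-\alpha_c+\alpha_c\theta).
$$
The factor of $c$ in $\Phi_{t+1}$ is this value if $c$ matches the next bit, and is $A_c$ otherwise. Expanding over sets $S$ of live words,
$$
\Phi_{t+1}=\Bigl(\prod_cA_c\Bigr)\sum_S\theta^{\,|S|-D_{t+1}(S)}\prod_{c\in S}\alpha_c\prod_{c\notin S}(1-\alpha_c).
$$
Complementing the next bit exchanges $D_{t+1}(S)$ with $|S|-D_{t+1}(S)$. This is where we use the binary alphabet. Consequently,
$$
E\bigl[\theta^{|S|-D_{t+1}(S)}\mid\mathcal F_t\bigr]=\kappa^{|S|}f_t(S)\ge(1-\eta)\kappa^{|S|}.
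$$
All coefficients in the expansion are nonnegative, so
$$
E[\Phi_{t+1}\mid\mathcal F_t]\ge(1-\eta)\prod_cA_c(1-\alpha_c+\alpha_c\kappa)=(1-\eta)\Phi_t .
$$
Iterating gives
$$
E[\Phi_k]\ge(1-\eta)^T\,E[\Phi_{t_0}\mathbf 1_{\mathcal G}]. \tag{7}
$$

*The starting value.* Write $\Phi_{t_0}=\prod_c(1-h_c)$. The future mismatches of any single word are fair coin tosses, so
$$
h_c=E[1-\psi_0(b_k(c))\mid\mathcal F_{t_0}].
$$
On $\mathcal G$, property (a) and Hoeffding's inequality give
$$
h_c\le\Pr[\mathrm{Bin}(T,\tfrac12)\le0.45T]\le\tau:=\exp(-T/200).
$$
Thus $\Phi_{t_0}\ge\exp\bigl(-\sum_ch_c/(1-\tau)\bigr)$ on $\mathcal G$.

By (2) with $t=k$, the final budget of a live word is stochastically dominated by the geometric law $(1-\theta)\theta^j$. Hence
$$
E\bigl[\theta^{b_k(c)+1}\mid b_k(c)\ge0\bigr]\ge\frac{\theta}{1+\theta}=\rho ,
$$
and so $E\sum_ch_c\le(1-\rho)\lambda$. Jensen's inequality and (7) now give
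$$
E[\Phi_k]\ge(1-\eta)^T\Bigl[\exp\Bigl(-\frac{(1-\rho)\lambda}{1-\tau}\Bigr)-\xi-3\Lambda(0.98)^T\Bigr].
$$
Take $T$ large, and then take $\eta$ and $\xi$ small. This proves (6). The last assertion of the theorem follows by comparison with (1). ∎

**Proof of Corollary 1.** Let $X$ be the number of unerased positions. It is binomial, with mean $\mu=n(1-e)$ and variance $\sigma^2=ne(1-e)$. Put $\lambda_k=M2^{-k}$.

For $\sqrt n\le k\le n-\sqrt n$, apply Theorem 1 and the counting bound. Given $X=k$, the success probability of any code exceeds $1-\exp(-\lambda_k)$ by at most
$$
\min\{\epsilon_n,\ \lambda_k^2/2,\ \exp(-\lambda_k)\},
$$
where $\epsilon_n\to0$. The $\lambda_k$ form a geometric progression, so these excesses sum to $o(1)$, uniformly in $M$. Each value of $X$ has probability $O(1/\sigma)$, and the omitted values have exponentially small probability.

Let $Z$ be the logarithm of an independent exponential variable of mean one, so that $\Pr[Z\le y]=1-\exp(-2^y)$. Together with (1), we have shown that the optimal success probability is
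$$
\Pr[X+Z\le\log M]+o(1/\sigma). \tag{8}
$$

Let $F$ and $\phi$ be the standard Gaussian distribution function and density, and let $\{y\}$ denote the fractional part of $y$. Esseen's expansion for lattice sums [15] states that, uniformly in $y$ and with $u=(y-\mu)/\sigma$,
$$
\Pr[X\le y]=F(u)+\frac{\phi(u)}{\sigma}\Bigl(\frac12-\{y\}-\frac{(2e-1)(u^2-1)}6\Bigr)+o(1/\sigma).
$$
Substitute $y=x-Z$ and average, using $E[Z]=-\gamma/\ln2$. When $x-\mu-\sigma z$ is bounded, we obtain
$$
\Pr[X+Z\le x]=1-\delta+\frac{\phi(z)}\sigma\Bigl(x-\mu-\sigma z-\frac{(2e-1)(z^2-1)}6+\frac\gamma{\ln2}-\omega(x)+o(1)\Bigr),
$$
where $\omega(x)=E\bigl[\{x-Z\}-\tfrac12\bigr]$.

The optimal success probability increases with $M$, so $\log M^*$ lies in this range of $x$. Applying (8) at $M^*$ and at $M^*-1$ shows that the last bracket is $o(1)$ at $x=\log M^*$. Finally, $E[\exp(\mathrm itZ)]=\Gamma(1+\mathrm it/\ln2)$. The Fourier series of the fractional part then shows that $\omega$ is continuous and that
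$$
|\omega|\le\sum_{j\ge1}\frac{|\Gamma(1+2\pi\mathrm ij/\ln2)|}{\pi j}<2\cdot10^{-6}.\qquad∎
$$

**Proof of Corollary 2.** Condition on the soft part. Keep only the codewords that pass the test, and restrict them to the other positions. Apply Theorem 1 with $r=0$ to this list. Then average, using the concavity of $1-\exp(-\lambda)$. ∎

**Proof of Theorem 2.** We first record two properties of $G_T$. Let $V_a$ be the fraction of $\{0,1\}^T$ spanned by $a$ random vectors, so that $G_T(a)=E[V_a]$. One more vector doubles $V_a$ with probability $1-V_a$ and otherwise leaves it unchanged. Therefore
$$
G_T(a+1)\le2G_T(a),\qquad G_T(a+1)-G_T(a)=E[V_a(1-V_a)].
$$
Since $V_a\le V_{a+1}\le2V_a$, the slopes $2^{-a}\bigl(G_T(a+1)-G_T(a)\bigr)$ are nonincreasing. The first of them is at most $G_T(0)=2^{-T}$. Hence the piecewise linear function through $(0,0)$ and the points $(2^a,G_T(a))$ is concave.

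Apply Lemma 1 with $r=0$ and $\Lambda=2^s$, and work on $\mathcal G$. At each time $t\ge t_0$, the live words form the empty set or an affine space, say of dimension $a$. Let $\pi$ be the conditional probability that they all agree at the next position. They do so exactly when the $a+1$ words of an affine basis $S$ agree. Since $\theta=0$, we have $f_t(S)=2^a\pi$, and property (b) gives $\pi\ge(1-\eta)2^{-a}$.

If the live words agree, they all survive with probability $1/2$ and otherwise all die. If they do not agree, the dimension drops by one. We claim that, with $i$ steps left, the success probability is at most $G_i(a)+i\eta$. This is clear for $i=0$, and for $a=0$, where the probability is $2^{-i}$. Otherwise, induction bounds it by
$$
\frac\pi2G_{i-1}(a)+(1-\pi)G_{i-1}(a-1)+(i-1)\eta .
$$
The first two terms form a nonincreasing function of $\pi$ with slope at least $-1$. At $\pi=2^{-a}$ they equal $G_i(a)$, as one sees by conditioning on the first random equation. This proves the claim.

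The expected number of words alive at $t_0$ is $2^{s+T}$. For $T\ge|s|$, concavity gives
$$
P_0(\mathcal C)\le G_T(s+T)+T\eta+\xi+3\cdot2^s(0.98)^T .
$$
Take $T$ large, and then take $\eta$ and $\xi$ small. This proves the first assertion.

For $s\ge0$, a random $T\times(T+s)$ matrix has full row rank with limiting probability $\prod_{i>s}(1-2^{-i})\le\exp(-2^{-s})$. When it does not have full row rank, a random right side is inconsistent with probability at least $1/2$. This proves the second assertion. ∎

**Proof of Theorem 3.** Fix the source and restrict $\mathbf G_b$ to the $k$ unerased columns. A given sum of $w$ rows vanishes with probability
$$
q_w=\Bigl(\frac{1+(1-2p)^w}{2}\Bigr)^k .
$$
We bound $\sum_{w\ge1}\binom mwq_w$ in three ranges.

- For $w\le1/(2p)$, we have $(1-2p)^w\le\exp(-2pw)\le1-1.26\,pw$. Thus $q_w\le k^{-3w}$, and these terms sum to at most $\sum_{w\ge1}k^{-2w}$.
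- For $1/(2p)<w\le k/10$, we have $q_w\le0.684^k\le2^{-0.54k}$. There are at most $2^{0.47k}$ such sets of rows.
- For $w>k/10$, we have $(1-2p)^w\le1/k$. Thus $q_w\le3\cdot2^{-k}$, and these terms sum to at most $3\cdot2^{-\ell}$.

All three contributions tend to zero, so the restricted matrix has rank $m$ with probability $1-o(1)$. In that case the uniform offset makes the system solvable with probability $2^{m-k}=2^{-\ell}$. The $B$ trials are independent, so the algorithm fails with probability at most
$$
\bigl(1-(1-o(1))2^{-\ell}\bigr)^B=\exp(-\lambda)+o(1).
$$
There are $B=O(k)$ eliminations, each taking $O(k^3)$ bit operations. Optimality follows from Theorem 1. ∎
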